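\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\Ztwo}{{\bf Z}^2}
\newcommand{\fine}{\hfill$\Box$\medskip}

\title{A Short Proof that Diffusion Limited Aggregation\\ Has Infinitely Many Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Diffusion Limited Aggregation (DLA) is the growth model of Witten and Sander \cite{WS} in which random walks arrive from infinity one at a time, each joining the cluster at the first site where it touches it. Few of its properties have been established rigorously; see \cite{SH} for a survey. On $\Ztwo$, Kesten \cite{K87} bounded the radius after $n$ steps by a constant times $n^{2/3}$. Eberz-Wagner \cite[Chapter 3]{EW} proved that the number of holes of the cluster tends to infinity. Recently Dembo and Junge \cite{DJ} showed that the edge boundary grows linearly and that a large box is very unlikely ever to be nearly filled. These two results do not distinguish between the finite and the infinite components of the complement, and so they do not produce holes.

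We give a short proof of Eberz-Wagner's theorem. The same argument shows that the expected number of holes after $n$ steps is of order $n$, a bound for which we know no earlier reference. The only facts we use about random walk are recurrence, the strong Markov property and the existence of harmonic measure.

Two ideas are taken from \cite{EW}: particles are intercepted at a fixed distance from the cluster, and a bounded number of them are steered, at bounded cost, to positions which enclose a vacant site. Martineau \cite[Section 5]{Mar} uses similar steering to keep a given site out of the cluster. The difficulty is to get enough particles to come to the same place. In \cite{EW} the surroundings of the cluster are divided into patches, and the paths of seven particles which enter one patch are changed. Each change can displace later particles, and further paths have to be changed to control this effect.

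We leave the given particles where they are and \emph{insert} eight new ones into the history of the cluster. This is done during a time interval in which no other particle comes near the place in question, so that nothing is displaced before the hole is complete. Inserting a particle at one specified time costs a factor comparable to the harmonic measure of that place, which may be tiny. But we can sum over all choices of the eight times, and we then obtain the eighth power of the harmonic measure accumulated during the interval. In $n$ steps there are on average $O(n)$ such intervals, counting all places, and together they accumulate measure at least $n$. H\"older's inequality then completes the proof.

Counting local insertions is familiar from the pattern theorems of Kesten \cite{K63} and Madras \cite{Mad}. A Brownian counterpart of Proposition \ref{visits} below is used in \cite{DJ} for Euclidean DLA.

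\section{Description of the Model and Statement of Results}

We write $|x|$ for the $\ell^1$ norm of $x\in\Ztwo$ and $d(x,b)$ for the corresponding distance from $x$ to a set $b$. Let $\partial b=\{x:d(x,b)=1\}$. For a finite nonempty set $D$, the harmonic measure $\mu_D$ is the limit of the hitting distribution of $D$ for simple random walk as the starting point tends to infinity. This limit exists \cite[Proposition 6.6.1]{LL}.

DLA is the Markov chain $(A_m)_{m\ge0}$ which starts from a finite nonempty connected set $A_0=a$ and moves from $b$ to $b\cup\{y\}$ with probability
\[
p(b,y)=\mu_{\partial b}(y).
\]
A \emph{hole} of $b$ is a finite nearest-neighbor component of $\Ztwo\setminus b$, and $H(b)$ is the number of holes. Each new point lies in the infinite component of the complement of the current cluster. Hence a hole of $A_m$ is also a hole of every later cluster.

The next two statements are Theorem 3.1.1 and Corollary 3.1.1 of \cite{EW}.

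\begin{theorem}\label{main}
There is a constant $c>0$ with the following property. For every initial set $a$ one can find an integer $L$ such that
\[
P(H(A_L)\ge H(a)+1)\ge c .
\]
\end{theorem}

\begin{corollary}\label{cor}
For every initial set $a$, almost surely $H(A_m)\to\infty$.
\end{corollary}

We will obtain both from a quantitative statement. Call $w\in\Ztwo$ \emph{trapped} if $\{w\}$ is a hole of $A_L$ but not of $a$, and let $N_L$ be the number of trapped points.

\begin{theorem}\label{linear}
There is a constant $c_0>0$ such that $EN_L\ge c_0L$ for every initial set $a$ and every $L\ge|a|+7$.
\end{theorem}

\section{Outline}

Fix $a$ and $L\ge|a|+7$, and put $n=L-7$. By a \emph{cluster} we now mean a connected set $b\supset a$ with $|b\setminus a|\le L$. Let $D=\{x:d(x,a)\le L+12\}$. All our random walks have initial distribution $\mu_D$. Such a walk starts at distance at least $12$ from any cluster $b$, and by the strong Markov property it first hits $\partial b$ at $y$ with probability $p(b,y)$. We may therefore build $A_1,\dots,A_L$ from independent walks of this kind. \emph{Particle} $m$ is the $m$-th walk, up to and including its first visit to $\partial A_{m-1}$.

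Let $v\in\Ztwo$ and let $e$ be one of the four unit vectors of $\Ztwo$. Given a cluster $b$, let $Z$ be the first point of a walk with $d(Z,b)=11$. Define
\[
q_{v,e}(b)=P\bigl(|Z-v|=11,\ (Z-v)\cdot e\ge6\bigr)\quad\text{if }v\in b,
\]
and $q_{v,e}(b)=0$ if $v\notin b$. Some $v\in b$ satisfies $|Z-v|=11$, and one coordinate of $Z-v$ then has absolute value at least $6$. Thus
\begin{equation}\label{mass}
\sum_{v,e}q_{v,e}(b)\ge1 .
\end{equation}

Let $B(v)=\{x:|x-v|\le11\}$. Take the set of times $\{0\le m<n:v\in A_m\}$ and cut it between $m-1$ and $m$ whenever particle $m$ visits $B(v)$. The nonempty pieces are the \emph{quiet intervals} of $v$, and we denote their collection by ${\cal I}_v$. For $I\in{\cal I}_v$ let
\[
M_{v,e}(I)=\sum_{m\in I}q_{v,e}(A_m).
\]
We will verify two properties of quiet intervals, with absolute constants $C_1$ and $C_2$:
\begin{align}
E\sum_{I\in{\cal I}_v}M_{v,e}(I)^8&\le C_1\,P(v+3e\text{ is trapped})\qquad\text{for all }v,e,\label{first}\\
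E\sum_v|{\cal I}_v|&\le C_2\,n.\label{second}
\end{align}
Let us first see how they give our results.

\medskip
\noindent{\bf Proof of Theorem \ref{linear}.}
By (\ref{mass}), the sum of $M_{v,e}(I)$ over all triples $(v,e,I)$ with $I\in{\cal I}_v$ is at least $n$. H\"older's inequality, together with (\ref{first}) and (\ref{second}), gives
\[
n^8\le\Bigl(E\sum_{v,e,I}1\Bigr)^7\;E\sum_{v,e,I}M_{v,e}(I)^8\le(4C_2n)^7\cdot4C_1\,EN_L .
\]
Here we used that each point equals $v+3e$ for exactly four pairs $(v,e)$. Since $n\ge L/8$, the theorem follows. \fine

\noindent{\bf Proof of Theorem \ref{main}.}
Take $L=|a|+7$. Every trapped point has a neighbor in $A_L\setminus a$, so $N_L\le4L$. Hence
\[
P(N_L\ge1)\ge\frac{EN_L}{4L}\ge\frac{c_0}{4}.
\]
The holes of $a$ persist, so $H(A_L)\ge H(a)+N_L$, and we can take $c=c_0/4$. \fine

\noindent{\bf Proof of Corollary \ref{cor}.}
Define deterministic times by $t_0=0$ and $t_{k+1}=t_k+(|a|+t_k)+7$. By the Markov property and the preceding proof, $H(A_{t_{k+1}})>H(A_{t_k})$ has conditional probability at least $c$ given $A_0,\dots,A_{t_k}$. Thus, for each $k$, the probability that the nondecreasing sequence $H(A_m)$ is constant from time $t_k$ on is zero. \fine

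It remains to prove (\ref{first}), which is done in Sections \ref{points} and \ref{insertion}, and (\ref{second}), which is done in Section \ref{counting}.

\section{Choice of the Points to Be Inserted}\label{points}

In this section and the next we fix $v$ and $e$ and write $q=q_{v,e}$. Choose a unit vector $f$ orthogonal to $e$, and let $[i,h]=v+if+he$ be the point in \emph{column} $i$ at \emph{height} $h$. Put $w=[0,3]=v+3e$, and let $x_1,\dots,x_8$ be
\[
[0,1],\quad[0,2],\quad[1,2],\quad[-1,2],\quad[1,3],\quad[-1,3],\quad[1,4],\quad[0,4].
\]
With $e$ pointing upward, the arrangement is
\[
\begin{array}{ccc}
 &x_8&x_7\\
x_6&w&x_5\\
x_4&x_2&x_3\\
 &x_1& \\
 &v&
\end{array}
\]
Each $x_j$ is adjacent to $v$ or to an earlier point of the list, the heights are nondecreasing, and all four neighbors of $w$ occur in the list.

For a cluster $b$ let $b^j=b\cup\{x_1,\dots,x_j\}$, with $b^0=b$. Let $p_v(b,y)$ be the probability that a walk first hits $\partial b$ at $y$ and does not visit $B(v)$ up to and including that time.

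\begin{proposition}\label{local}
Let $b$ be a cluster with $v\in b$ and $|b\setminus a|<n$, and let $1\le j\le8$.

\noindent i) For every $y$ we have $p(b^j,y)\ge p_v(b,y)$.

\noindent ii) If $q(b)>0$, then $b$ contains none of $w,x_1,\dots,x_8$, and
\[
p(b^{j-1},x_j)\ge4^{-10}q(b).
\]
\end{proposition}

\noindent{\bf Proof.}
i) The points $x_1,\dots,x_8$ and their neighbors lie within distance $6$ of $v$. Hence $\partial b$ and $\partial b^j$ agree outside $B(v)$, and a walk counted by $p_v(b,y)$ also first hits $\partial b^j$ at $y$.

ii) Consider the event of probability $q(b)$ in the definition of $q$. On this event $d(Z,b)=11$ and $Z=[i_0,h_0]$, where $|i_0|+h_0=11$ and $h_0\ge6$. Up to its arrival at $Z$ the walk keeps distance at least $11$ from $b$, so it has not met $\partial b^{j-1}$.

Each of $w,x_1,\dots,x_8$ has the form $[i,h]$ with $|i|<h\le4$, and so
\[
\bigl|Z-[i,h]\bigr|\le|i_0|+|i|+h_0-h\le10 .
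\]
In particular, none of these points belongs to $b$.

Now let the walk continue from $Z$ horizontally to the column of $x_j$, and then straight down to $x_j$. This takes $|Z-x_j|\le10$ steps, so it has conditional probability at least $4^{-10}$. Let $u\ne x_j$ be a point of this path. Then $|u-Z|\le9$, so $u$ is not adjacent to $b$. Moreover, either $u$ has height at least $6$, or it lies above $x_j$ in the same column. The points $x_1,\dots,x_{j-1}$ differ from $x_j$ and are no higher than $x_j$, whose height is at most $4$. So in neither case is $u$ adjacent to one of them. Since $x_j\in\partial b^{j-1}$, the walk first hits $\partial b^{j-1}$ at $x_j$. \fine

\section{Insertion of Particles and Verification of Property (\ref{first})}\label{insertion}

For ${\bf m}=(m_1,\dots,m_8)$ with $0\le m_1\le\dots\le m_8<n$, let $Q_{\bf m}$ be the event that no particle $k$ with $m_1<k\le m_8$ visits $B(v)$. This event occurs whenever $m_1,\dots,m_8$ lie in one quiet interval of $v$. Expanding the eighth powers and ordering the indices, we get
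\begin{equation}\label{expand}
E\sum_{I\in{\cal I}_v}M_{v,e}(I)^8
\le8!\sum_{\bf m}E\Bigl[{\bf 1}_{Q_{\bf m}}\prod_{j=1}^8q(A_{m_j})\Bigr]
=8!\sum_{{\bf m},{\bf y}}W({\bf m},{\bf y}).
\end{equation}
Here ${\bf y}=(y_1,\dots,y_{m_8})$ runs over the possible sequences of the first $m_8$ added points. Writing $b_k=a\cup\{y_1,\dots,y_k\}$ and using the independence of the walks, we have
\[
W({\bf m},{\bf y})=\prod_{k=1}^{m_1}p(b_{k-1},y_k)\prod_{k=m_1+1}^{m_8}p_v(b_{k-1},y_k)\;\prod_{j=1}^8q(b_{m_j}).
\]

We only need to consider pairs with $W({\bf m},{\bf y})>0$. For such a pair $v\in b_{m_1}$, and by Proposition \ref{local}(ii) the set $b_{m_8}$ contains none of $w,x_1,\dots,x_8$. Let $G({\bf m},{\bf y})$ be the event that the first $m_8+8$ points added to $a$ are, in this order,
\[
y_1,\dots,y_{m_1},\ x_1,\ y_{m_1+1},\dots,y_{m_2},\ x_2,\ \dots,\ x_7,\ y_{m_7+1},\dots,y_{m_8},\ x_8 .
\]
(Some of the blocks of $y$'s may be empty.) The probability of this event is a product of transition probabilities, which we bound by Proposition \ref{local}:
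\begin{itemize}
\item for $k\le m_1$, the point $y_k$ contributes $p(b_{k-1},y_k)$;
\item for $m_j<k\le m_{j+1}$, it contributes $p(b_{k-1}^{\,j},y_k)\ge p_v(b_{k-1},y_k)$;
\item the point $x_j$ contributes $p(b_{m_j}^{\,j-1},x_j)\ge4^{-10}q(b_{m_j})$.
\end{itemize}
Therefore
\begin{equation}\label{compare}
W({\bf m},{\bf y})\le4^{80}\,P(G({\bf m},{\bf y})).
\end{equation}

The events $G({\bf m},{\bf y})$ are pairwise disjoint. Indeed, on $G({\bf m},{\bf y})$ the point $x_j$ is added at time $m_j+j$, so the history determines ${\bf m}$, and the other points added before $x_8$ then determine ${\bf y}$.

On each of these events $\{w\}$ is a hole at time $m_8+8\le L$. It is not a hole of $a$, since $x_2\notin a$. Thus $w$ is trapped, and summing (\ref{compare}) gives
\[
\sum_{{\bf m},{\bf y}}W({\bf m},{\bf y})\le4^{80}\,P(w\text{ is trapped}).
\]
Together with (\ref{expand}), this proves (\ref{first}) with $C_1=8!\,4^{80}$. \fine

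\section{Verification of Property (\ref{second})}\label{counting}

Let $K=4^{10}|B(0)|$.

\begin{proposition}\label{visits}
Let $b$ be a cluster, and stop a walk when it hits $\partial b$. The expected number of $v\in b$ for which the stopped walk visits $B(v)$ is at most $K$.
\end{proposition}

\noindent{\bf Proof.}
Let $v\in b$ and suppose that the stopped walk visits $B(v)$, first at the point $u$. Then $u\notin b$. A shortest lattice path from $u$ to $v$ stays in $B(v)$ and meets $\partial b$ after at most $10$ steps. So with conditional probability at least $4^{-10}$ the walk stops in $B(v)$, and hence
\[
P(\text{the stopped walk visits }B(v))\le4^{10}\sum_{y\in B(v)}p(b,y).
\]
Now sum over $v$, noting that each $y$ lies in $|B(0)|$ of the balls $B(v)$, $v\in\Ztwo$. \fine

Only the points of $A_{n-1}$ have quiet intervals, and there are at most $|a|+n\le2n$ of them. Each such point $v$ has one quiet interval, plus one more for every $1\le m<n$ such that $v\in A_{m-1}$ and particle $m$ visits $B(v)$. Applying Proposition \ref{visits} to particle $m$, conditionally on $A_{m-1}$, we get
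\[
E\sum_v|{\cal I}_v|\le2n+Kn .
\]
This is (\ref{second}) with $C_2=K+2$, and all three results are proved. \fine

\section*{Glossary}

\begin{description}
\item[$N_L$:] number of one-point holes of $A_L$ which are not holes of $a$.
\item[$B(v)$:] the $\ell^1$ ball of radius $11$ about $v$.
\item[$p(b,y)$:] probability that the next particle joins $b$ at $y$.
\item[$p_v(b,y)$:] probability that it does so without visiting $B(v)$.
\item[$q_{v,e}(b)$:] for $v\in b$, probability that the first point $Z$ of a walk at distance $11$ from $b$ satisfies $|Z-v|=11$ and $(Z-v)\cdot e\ge6$.
\item[${\cal I}_v$:] the quiet intervals of $v$ before time $n=L-7$.
\item[$M_{v,e}(I)$:] sum of $q_{v,e}(A_m)$ over $m\in I$.
\item[$b^j$:] the cluster $b$ together with the first $j$ inserted points.
\end{description}

\begin{thebibliography}{9}

\bibitem{DJ} A. Dembo and M. Junge. Diffusion-limited aggregation: Boundary, vacancies and shape exclusion. arXiv:2610.37625, 2026.

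\bibitem{EW} D. M. Eberz-Wagner. \emph{Discrete Growth Models}. Ph.D. thesis, University of Washington, 1999. arXiv:math/9908030.

\bibitem{K63} H. Kesten. On the number of self-avoiding walks. \emph{J. Math. Phys.}, 4:960--969, 1963.

\bibitem{K87} H. Kesten. How long are the arms in DLA? \emph{J. Phys. A}, 20:L29--L33, 1987.

\bibitem{LL} G. F. Lawler and V. Limic. \emph{Random Walk: A Modern Introduction}. Cambridge University Press, 2010.

\bibitem{Mad} N. Madras. A pattern theorem for lattice clusters. arXiv:math/9902161, 1999.

\bibitem{Mar} S. Martineau. Directed diffusion-limited aggregation. arXiv:1411.3667, 2014.

\bibitem{SH} E. Sava-Huss. From fractals in external DLA to internal DLA on fractals. arXiv:1902.03800, 2019.

\bibitem{WS} T. A. Witten and L. M. Sander. Diffusion-limited aggregation, a kinetic critical phenomenon. \emph{Phys. Rev. Lett.}, 47:1400--1403, 1981.

\end{thebibliography}

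\end{document}
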